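\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}^k}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Anisotropic Minkowski Content of Rectifiable Sets:\\ a Sharp Criterion and Arbitrary Compact Structuring Elements}
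\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under suitable density assumptions, the anisotropic Minkowski content of a countably $\HH^k$-rectifiable set $S\subseteq\R^n$ is obtained by integrating the volumes of the projections of a convex structuring element onto the normal spaces of $S$. We give a necessary and sufficient condition for this formula, for convex bodies of every dimension. The condition depends only on the subspace parallel to the body, and it yields the formula for a large class of nonconvex structuring elements as well.

We then consider arbitrary compact structuring elements. For a compact set $S$ of finite measure satisfying the isotropic formula, we find sharp bounds for the lower and upper contents. The content exists for every compact structuring element if and only if $\HH^k$-almost all of $S$ lies in countably many affine $k$-planes.
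\end{abstract}

\section*{Introduction}

This paper determines when the lower-dimensional \emph{anisotropic Minkowski content} of a rectifiable set is given by the natural projection formula.

Fix $k\in\{1,\dots,n-1\}$ and put $d:=n-k$. For a set $S\subseteq\R^n$ and a compact \emph{structuring element} $Q\subseteq\R^n$, let
\[
\M_{r,Q}(S):=\frac{\lambda^n(S\oplus rQ)}{\omega_d\,r^d},\qquad r>0.
\]
The lower and upper limits as $r\to0_+$ are denoted by $\M_Q(S)_*$ and $\M_Q(S)^*$. If they agree, their common value is the \emph{$Q$-anisotropic Minkowski content} $\M_Q(S)$. For a countably $\HH^k$-rectifiable set $S$ with approximate tangent spaces $\T_xS$, the formula in question is
\begin{equation}\label{formula}
\M_Q(S)=\Phi_S(Q),\qquad\text{where}\quad
\Phi_S(Q):=\frac1{\omega_d}\int_S\HH^d\big(P_{(\T_xS)^\perp}(Q)\big)\dd\HH^k(x).
\end{equation}

For the unit ball $B$, it reads $\M_B(S)=\HH^k(S)$. Federer \cite[Theorem 3.2.39]{Fed} proved this for compact $k$-rectifiable sets. Ambrosio, Fusco and Pallara \cite[Theorem 2.104]{AFP} proved it for compact countably $\HH^k$-rectifiable sets under a uniform lower density bound. For $k=n-1$, full-dimensional convex bodies were treated by Lussardi and Villa \cite{LV}, and lower-dimensional ones by Kiderlen and Rataj \cite{KR}.

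The most general result known to us is due to Fry\v{s} \cite[Section 3.3]{Fr}. Let $L$ be an $m$-dimensional subspace and put $j:=k+m-n$. Suppose that $j>0$, that $S$ is closed with $\HH^k(S)<\infty$, and that the \emph{AFP-$k$-condition relative to $L$} holds with a finite measure. This means that, for some $\gamma>0$ and some finite Radon measure $\mu\ll\HH^k$,
\begin{equation}\label{AFP}
\mu\big(B(x,r)\big)\ge\gamma r^{j}\,\HH^{n-m}\Big(P_{L^\perp}\big(S\cap B(x,r)\big)\Big),\qquad x\in S,\ r\in(0,1).
\end{equation}
Then \eqref{formula} holds for all convex bodies in $L$. Fry\v{s} also proved that \eqref{formula} passes from one $n$-dimensional convex body to all others \cite[Theorem 4.1]{Fr}. For the \emph{outer} Minkowski content of a set of finite perimeter, such an independence result goes back to Chambolle, Lisini and Lussardi \cite{CLL}. In that setting the isotropic formula even implies the anisotropic one for every compact structuring element \cite[Section 4]{KR}.

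\medskip

Our first result (Theorem \ref{criterion}) replaces \eqref{AFP} by a necessary and sufficient condition. Write $B_L:=B\cap L$, let $j\ge0$, and consider the points at which the slices of $S$ are sparse at scale $r$:
\begin{equation}\label{sparse}
S_L(\gamma,r):=\big\{x\in S:\HH^j\big(S\cap(x+rB_L)\big)<\gamma r^j\big\}.
\end{equation}
If $\Phi_S(B_L)<\infty$, then \eqref{formula} holds for a given $m$-dimensional convex body in $L$ if and only if
\begin{equation}\label{density}
\lambda^n\big(S_L(\gamma,r)\oplus rB_L\big)=o(r^d)\qquad\text{as }r\to0_+
\end{equation}
for some $\gamma>0$. The set $S$ need not be closed or of finite measure. In the remaining cases, $\Phi_S(B_L)=\infty$ or $j<0$, the formula holds for such a body unconditionally. Its validity is thus characterized for every convex body.

Moreover, \eqref{density} implies \eqref{formula} for all compact subsets of $L$ from a class that we call \emph{admissible}. This class contains convex bodies, smooth submanifolds, closures of Lipschitz domains, countably $\HH^d$-rectifiable sets, and countable unions of these. We also show that \eqref{AFP} is strictly stronger than \eqref{density}, and that the hypothesis $\HH^k(S)<\infty$ can be removed from Fry\v{s}'s theorem.

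In view of the result for the outer content, one might expect \eqref{formula} for \emph{all} compact $Q$. Our second result (Theorem \ref{rigidity}) says exactly when this is so. Let $S^\flat$ be the part of $S$ lying in those affine $k$-planes that meet $S$ in positive measure. If $S$ is compact and $\M_B(S)=\HH^k(S)<\infty$, then
\[
\Phi_{S^\flat}(Q)\le\M_Q(S)_*\le\M_Q(S)^*\le\Phi_S(Q)
\]
for every compact $Q$. Both outer inequalities are equalities for suitable sets $Q\subseteq B$ with $\Phi_S(Q)$ arbitrarily close to $\HH^k(S)$. Hence the content exists for all compact $Q$ precisely when $\HH^k(S\setminus S^\flat)=0$. It can fail to exist even for a circle in the plane.

The construction of these sets is related to Falconer's sets with prescribed projections \cite{Fal}, and to Mattila's theorem that smooth maps need not preserve null sets of integralgeometric measure \cite{Mat}. For planar results on sums with curves and on prescribed nonlinear projections, see \cite{ST,CMT,CFMMT}. Our sets $S$ have no curvature in any classical sense, and we distinguish them from planes by means of a critical branching process.

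\medskip

Section \ref{sec1} fixes the notation and introduces admissible sets. Section \ref{sec2} deals with compact pieces of $\mathcal C^1$ graphs. The criterion is proved and compared with \eqref{AFP} in Section \ref{sec3}. Section \ref{sec4} is devoted to arbitrary compact structuring elements.

\section{Preliminaries}\label{sec1}

\subsection{Notation}

We write $\oplus$ for Minkowski addition, $\lambda^n$ for outer Lebesgue measure, $\omega_s$ for the volume of the unit ball of $\R^s$, and $P_L$ for the orthogonal projection onto $L$. The balls $B(x,r)$ and $B=B(0,1)$ are closed. A \emph{convex body} is a nonempty compact convex set. Points of $\R^k\times\R^d$ are written as $q=(q',q'')$.

The Grassmannian $G$ of $k$-dimensional subspaces carries the metric $\dist(T,T')=\|P_T-P_{T'}\|$. Integrals over $G$ and over the orthogonal group $O(n)$ refer to the invariant probability measures unless another measure is indicated. We set
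\[
\psi_Q(T):=\HH^d\big(P_{T^\perp}(Q)\big),\qquad T\in G.
\]
For compact $Q$, this function is upper semicontinuous. If compact sets $Q_i$ decrease to $Q$, then
\begin{equation}\label{decrease}
\psi_{Q_i}\downarrow\psi_Q\qquad\text{and}\qquad K\oplus Q_i\downarrow K\oplus Q\quad\text{for every compact }K.
\end{equation}

\subsection{Geometric Measure Theory}

A set is \emph{$k$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^k$. It is \emph{countably $\HH^k$-rectifiable} if it is $\HH^k$-measurable and countably many $k$-rectifiable sets cover $\HH^k$-almost all of it.

We call a set \emph{elementary} if it is a finite disjoint union of compact subsets of $\mathcal C^1$ $k$-graphs, that is, of rotated graphs of $\mathcal C^1$ maps $\R^k\to\R^d$. Up to an $\HH^k$-null set, a countably $\HH^k$-rectifiable set $S$ is an increasing union of elementary subsets. Its approximate tangent spaces agree almost everywhere with the tangent spaces of the graphs \cite[Chapter 2]{AFP}.

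Since $\HH^k|_S$ is $\sigma$-finite, only countably many affine $k$-planes meet $S$ in positive measure. The \emph{flat part} $S^\flat$ is the intersection of $S$ with their union. The set $S\setminus S^\flat$ meets every affine $k$-plane in an $\HH^k$-null set.

Let $\dim L=m$ and $j=k+m-n\ge0$. The number $\psi_{B_L}(T)/\omega_d$ is the Jacobian of $P_{T^\perp}|_L$, which equals that of $P_{L^\perp}|_T$. The coarea formula \cite[Theorem 3.2.22]{Fed} therefore gives
\begin{equation}\label{coarea}
\Phi_A(B_L)=\int_{L^\perp}\HH^j\big(A\cap(z+L)\big)\dd\HH^{n-m}(z)
\end{equation}
for $\HH^k$-measurable $A\subseteq S$. Almost all the slices are countably $\HH^j$-rectifiable, and the measures $\HH^j|_{A\cap(z+L)}$ depend measurably on $z$. We also use that a countably $\HH^j$-rectifiable set of finite measure has $j$-density one at $\HH^j$-almost all of its points \cite[Theorem 3.2.19]{Fed}.

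\subsection{Admissible Sets}

\begin{definition}
A set $Q\subseteq\R^n$ is \emph{admissible} if, for every $T\in G$, there are countably many compact sets $R_i\subseteq Q$ such that each $P_{T^\perp}|_{R_i}$ is bi-Lipschitz and the sets $P_{T^\perp}(R_i)$ cover $\HH^d$-almost all of $P_{T^\perp}(Q)$.
\end{definition}

\begin{rem}\label{oneR}
Let $Q$ be compact and admissible, $T\in G$ and $\eps>0$. Keep finitely many of the $R_i$ and shrink them so that their projections are disjoint compact sets. This produces one compact set $R\subseteq Q$ on which $P_{T^\perp}$ is bi-Lipschitz and for which $\psi_R(T)>\psi_Q(T)-\eps$.
\end{rem}

\begin{lemma}\label{examples}
The following sets, and all countable unions of them, are admissible:
\begin{enumerate}[\upshape(a)]
\item countably $\HH^d$-rectifiable sets;
\item $\mathcal C^\infty$ submanifolds of any dimension;
\item convex bodies;
\item compact sets $Q$ each point of which lies in an $n$-dimensional convex body contained in $Q$, such as closures of bounded Lipschitz domains.
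\end{enumerate}
\end{lemma}

\begin{proof}
Stability under countable unions is immediate. Put $P:=P_{T^\perp}$.

(a) It suffices to consider a compact subset of a $\mathcal C^1$ $d$-graph. The critical values of $P$ on the graph form a null set, and $P$ is bi-Lipschitz near each regular point.

(b) The critical values form a null set by Sard's theorem. Near the image of a regular point, $P$ has a smooth right inverse with values in the manifold.

(c) For a convex body $C$, apply (b) to $\relint C$, and note that $P(\relint C)=\relint P(C)$ contains $\HH^d$-almost all of $P(C)$.

(d) The set $P(Q)\setminus P(\inter Q)$ contains none of its Lebesgue density points, so it is null. Apply (b) to $\inter Q$.
\end{proof}

\section{Anisotropic Minkowski Content for Compact Subsets of $\mathcal C^1$ $k$-graphs}\label{sec2}

For convex $Q$, the next lemma is contained in \cite{Fr}. We use a slicing argument that does not need mixed volumes.

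\begin{lemma}\label{graph}
Let $K$ be elementary and $Q$ compact. Then $\M_Q(K)^*\le\Phi_K(Q)$. If $Q$ is admissible, then $\M_Q(K)=\Phi_K(Q)$.
\end{lemma}

\begin{proof}
The pieces of $K$ have disjoint neighborhoods. We may therefore assume that $K=\{(u,f(u)):u\in A\}$, with $A\subseteq\R^k$ compact and $f\in\mathcal C^1(\R^k;\R^d)$. Put
\[
h_{u,r}(q):=q''+\frac{f(u-rq')-f(u)}r,\qquad h_u(q):=q''-Df(u)q',
\]
and $Q_{u,r}:=\{q\in Q:u-rq'\in A\}$. The section of $K\oplus rQ$ over $u$ is $f(u)+rh_{u,r}(Q_{u,r})$. The kernel of $h_u$ is the tangent space of the graph, and its Jacobian $\sqrt{\det(I+Df(u)Df(u)^\top)}$ equals the area element of the graph. Hence
\[
\omega_d\M_{r,Q}(K)=\int_{\R^k}\lambda^d\big(h_{u,r}(Q_{u,r})\big)\dd u,\qquad
\omega_d\Phi_K(Q)=\int_A\lambda^d\big(h_u(Q)\big)\dd u.
\]
For $r\le1$, the integrands in the first integral are uniformly bounded and vanish outside a fixed ball. If $u\notin A$, then $Q_{u,r}$ is empty for small $r$. If $u\in A$, then $h_{u,r}(Q)$ eventually lies in any given neighborhood of the compact set $h_u(Q)$. The reverse Fatou lemma gives the upper bound.

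Now let $Q$ be admissible, and fix $\eps>0$ and $v\in A$. By Remark \ref{oneR}, there is a compact $R\subseteq Q$ on which $h_v$ is bi-Lipschitz and with $\lambda^d(h_v(R))>\lambda^d(h_v(Q))-\eps$. In particular, $\HH^d(R)<\infty$. As $(u,r)\to(v,0)$, the Lipschitz constant of $h_{u,r}-h_v$ on a ball containing $Q$ tends to zero. Thus
\[
|h_{u,r}(p)-h_{u,r}(q)|\ge(1-o(1))\,|h_v(p)-h_v(q)|
\]
uniformly for $p,q\in R$, and so $\lambda^d(h_{u,r}(R))\ge(1-o(1))\lambda^d(h_v(R))$. Since $u\mapsto\lambda^d(h_u(Q))$ is upper semicontinuous, we obtain
\[
\lambda^d\big(h_{u,r}(Q_{u,r})\big)\ge\lambda^d\big(h_u(Q)\big)-2\eps-c\,\HH^d(R\setminus Q_{u,r})
\]
for $u$ in a neighborhood of $v$ and all small $r$. Here $c$ is a bound for $\Lip(h_{u,r}|_Q)^d$. By Fubini's theorem and the continuity of translations in $L^1$,
\[
\int_A\HH^d(R\setminus Q_{u,r})\dd u=\int_R\lambda^k\big(A\setminus(A+rq')\big)\dd\HH^d(q)\longrightarrow0.
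\]
Covering $A$ by finitely many such neighborhoods gives $\omega_d\M_Q(K)_*\ge\omega_d\Phi_K(Q)-2\eps\lambda^k(A)$. Let $\eps\to0_+$.
\end{proof}

\begin{lemma}\label{flat}
If $F$ is a compact subset of an affine $k$-plane and $Q$ is compact, then $\M_{r,Q}(F)\ge\Phi_F(Q)$ for every $r>0$.
\end{lemma}

\begin{proof}
We may assume that $F\subseteq T\in G$. For each $z\in rP_{T^\perp}(Q)$, the section $(F\oplus rQ)\cap(z+T)$ contains a translate of $F$. Apply Fubini's theorem.
\end{proof}

\section{Anisotropic Minkowski Content for Countably $\HH^k$-rectifiable Sets}\label{sec3}

\subsection{Lower Bounds}

\begin{proposition}\label{lower}
Let $S$ be countably $\HH^k$-rectifiable and $Q$ compact. Then $\M_Q(S)_*\ge\Phi_{S^\flat}(Q)$. If $Q$ is admissible, then $\M_Q(S)_*\ge\Phi_S(Q)$.
\end{proposition}

\begin{proof}
Exhaust almost all of $S^\flat$ by finite disjoint unions of compact subsets of planes. For small $r$, the sums of the pieces with $rQ$ are disjoint, so Lemma \ref{flat} gives the first claim. For the second, exhaust almost all of $S$ by elementary sets and use Lemma \ref{graph}.
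\end{proof}

\subsection{A Necessary and Sufficient Condition}

Let $C$ be an $m$-dimensional convex body. Both sides of \eqref{formula} are invariant under translations of $C$. We may thus assume that $\alpha B_L\subseteq C\subseteq\beta B_L$ for an $m$-dimensional subspace $L$ and some $\alpha,\beta>0$. If $k+m<n$, both sides vanish \cite[Section 3.5]{Fr}. If $\Phi_S(B_L)=\infty$, both are infinite by Proposition \ref{lower}.

The following theorem covers all other cases. As in \cite{AFP,KR,Fr}, its proof compares $S$ with a large elementary subset. The subtraction of volumes leading to \eqref{tight} is adapted from \cite[Theorem 4.1]{Fr}.

\begin{theorem}\label{criterion}
Let $S\subseteq\R^n$ be countably $\HH^k$-rectifiable. Let $L$ be an $m$-dimensional subspace with $j=k+m-n\ge0$ and $\Phi_S(B_L)<\infty$. With the notation \eqref{sparse}, the following are equivalent.
\begin{enumerate}[\upshape(i)]
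\item $\M_C(S)=\Phi_S(C)$ for some $m$-dimensional convex body $C\subseteq L$.
\item $\M_Q(S)^*\le\Phi_S(Q)$ for every compact $Q\subseteq L$, and $\M_Q(S)=\Phi_S(Q)$ for every admissible compact $Q\subseteq L$.
\item For every $\gamma\in(0,\omega_j)$, we have $\lambda^n\big(S_L(\gamma,r)\oplus rB_L\big)=o(r^d)$ as $r\to0_+$.
\item $\displaystyle\inf_{\gamma>0}\ \limsup_{r\to0_+}\ r^{-d}\lambda^n\big(S_L(\gamma,r)\oplus rB_L\big)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are clear. Consider the finite measure $\nu(A):=\Phi_A(B_L)$ on $S$. For elementary $K\subseteq S$ and $\delta,\beta>0$, put
\[
\tau_{\delta,\beta}(K):=\limsup_{r\to0_+}\M_{r,\beta B_L}\big(S\setminus(K\oplus\delta rB_L)\big),\qquad\tau:=\tau_{1,1}.
\]
Rescaling $r$ gives $\tau_{\delta,\beta}=\delta^d\tau_{1,\beta/\delta}$. Also, any ball of $L$ is covered by finitely many translates of any other. Consequently,
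\begin{equation}\label{compare}
c^{-1}\tau(K)\le\tau_{\delta,\beta}(K)\le c\,\tau(K),
\end{equation}
where $c$ depends only on $n$, $\delta$ and $\beta$.

\smallskip
(i)$\Rightarrow$(iii). Assume that $\alpha B_L\subseteq C\subseteq\beta B_L$, and let $K\subseteq S$ be elementary. If $E=S\setminus(K\oplus2\beta rB_L)$, then $E\oplus rC$ is disjoint from the compact set $K\oplus rC$. Hence
\[
\lambda^n(E\oplus\alpha rB_L)\le\lambda^n(S\oplus rC)-\lambda^n(K\oplus rC).
\]
By (i) and Lemma \ref{graph},
\begin{equation}\label{tight}
\tau_{2\beta,\alpha}(K)\le\Phi_S(C)-\Phi_K(C)\le\beta^d\,\nu(S\setminus K).
\end{equation}

Fix $0<\gamma<\gamma'<\omega_j$ and $\delta\in(0,1)$ with $(1-\delta)^j\gamma'\ge\gamma$. Given $\eps>0$, choose an elementary $K_0\subseteq S$ with $\nu(S\setminus K_0)<\eps$. By \eqref{coarea} and the density theorem on the slices,
\[
r^{-j}\HH^j\big(K_0\cap(x+rB_L)\big)\to\omega_j\qquad\text{for $\nu$-a.e. }x\in K_0.
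\]
Thus there are a compact, hence elementary, set $K\subseteq K_0$ and $r_0>0$ such that $\nu(S\setminus K)<\eps$ and
\[
\HH^j\big(S\cap(x+rB_L)\big)\ge\gamma'r^j,\qquad x\in K,\ 0<r<r_0.
\]
If $y\in x+\delta rB_L$, then $y+rB_L\supseteq x+(1-\delta)rB_L$. Therefore $S_L(\gamma,r)\subseteq S\setminus(K\oplus\delta rB_L)$ for $r<r_0$. By \eqref{compare} and \eqref{tight},
\[
\limsup_{r\to0_+}\M_{r,B_L}\big(S_L(\gamma,r)\big)\le\tau_{\delta,1}(K)\le c\,\eps,
\]
with $c$ independent of $\eps$. This proves (iii).

\smallskip
(iv)$\Rightarrow$(ii). Let $K\subseteq S$ be elementary, and suppose that $x\in S$ lies neither in $K\oplus rB_L$ nor in $S_L(\gamma,r)$. Then $x+rB_L$ misses $K$, so every $y\in x+rB_L$ satisfies
\[
\HH^j\big((S\setminus K)\cap(y+2rB_L)\big)\ge\gamma r^j.
\]
By Fubini's theorem and \eqref{coarea}, the integral of the left-hand side over $y\in\R^n$ equals $\omega_m(2r)^m\nu(S\setminus K)$. Since $m-j=d$, Markov's inequality gives
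\[
\omega_d\,\tau(K)\le\limsup_{r\to0_+}r^{-d}\lambda^n\big(S_L(\gamma,r)\oplus rB_L\big)+\frac{2^m\omega_m}{\gamma}\,\nu(S\setminus K).
\]
Choosing first $\gamma$ and then $K$, we find that $\inf_K\tau(K)=0$.

Now let $Q\subseteq\beta B_L$ be compact and $\delta>0$. Split $S$ into its parts inside and outside $K\oplus\delta rB_L$. Lemma \ref{graph} yields
\[
\M_Q(S)^*\le\M_{Q\oplus\delta B_L}(K)^*+\tau_{\delta,\beta}(K)\le\Phi_S(Q\oplus\delta B_L)+\tau_{\delta,\beta}(K).
\]
By \eqref{compare}, the infimum of the last term over $K$ is zero. As $\delta\to0_+$, we have $\Phi_S(Q\oplus\delta B_L)\to\Phi_S(Q)$ by \eqref{decrease} and dominated convergence, because $\Phi_S(B_L)<\infty$. This proves the upper bound, and Proposition \ref{lower} completes the proof.
\end{proof}

Taking $L=\R^n$ and using Federer's theorem for (i), we obtain the following consequence.

\begin{corollary}\label{rectifiable}
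Formula \eqref{formula} holds for every compact $k$-rectifiable set $S$ and every admissible compact set $Q$.
\end{corollary}

\subsection{Comparison with the AFP-conditions}

We now recover the theorem of \cite[Section 3.3]{Fr} without assuming that $\HH^k(S)<\infty$. The covering estimate \eqref{cover} below is the one used in \cite{KR,Fr}.

\begin{proposition}
Let $S$ be closed and countably $\HH^k$-rectifiable, and let $j\ge0$. If \eqref{AFP} holds with a finite Radon measure $\mu\ll\HH^k$, then $\Phi_S(B_L)<\infty$ and the conditions of Theorem \ref{criterion} are satisfied.
\end{proposition}

\begin{proof}
Let $E\subseteq S$, $0<\delta\le1$ and $0<r<1$. A maximal $\delta r$-separated subset of $E$ gives balls $B_i=B(x_i,\delta r)$, with $x_i\in E$, that cover $E$ with overlap at most $3^n$. By Fubini's theorem and \eqref{AFP},
\[
\lambda^n\big((S\cap B_i)\oplus rB_L\big)\le\omega_m(2r)^m\HH^{n-m}\big(P_{L^\perp}(S\cap B_i)\big)\le\frac{2^m\omega_m r^d}{\gamma\delta^j}\,\mu(B_i).
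\]
Summing, and regarding $\mu$ as an outer measure, we get
\begin{equation}\label{cover}
\M_{r,B_L}(E)\le c\,\delta^{-j}\mu(E\oplus\delta rB),
\end{equation}
where $c$ depends only on $n$ and $\gamma$. With $E=S$ and Proposition \ref{lower}, this gives $\Phi_S(B_L)<\infty$.

Fix an elementary $K\subseteq S$. Split $S$ into $E_1,E_2,E_3$ according as $\dist(x,K)$ is at most $\delta r$, lies in $(\delta r,r]$, or exceeds $r$. Then
\[
E_2\oplus\delta rB\subseteq(K\oplus2rB)\setminus K,\qquad E_3\oplus rB\subseteq(S\oplus rB)\setminus K.
\]
As $r\to0_+$, the sets on the right decrease to $\emptyset$ and to $S\setminus K$, respectively. Use Lemma \ref{graph} for $E_1$, estimate \eqref{cover} for $E_2$, and \eqref{cover} with $\delta=1$ for $E_3$. The result is
\[
\M_{B_L}(S)^*\le\Phi_K(B_L\oplus\delta B)+c\,\mu(S\setminus K).
\]
First let $\delta\to0_+$, using $\HH^k(K)<\infty$. Then let $K$ exhaust $\HH^k$-almost all of $S$. We obtain $\M_{B_L}(S)^*\le\Phi_S(B_L)$, which together with Proposition \ref{lower} is condition (i).
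\end{proof}

The converse fails whenever $j\ge1$.

\begin{example}
Identify $L$ with $\R^j\times\R^d$, fix a unit vector $e\in\R^d$, and put $a_i:=i^{-1/j}$. Define
\[
F_i:=\big(2^{-i}\mathbb Z^j\cap[0,a_i]^j\big)\times\{2^{-i}e\},\qquad F:=\{0\}\cup\bigcup_{i\ge1}F_i,\qquad S:=F\times[0,1]^{n-m}.
\]
The set $S$ is compact and $\HH^k$-null. Let $r=2^{-i}$. The sets $F_l$ with $l<i$ have at most $\sum_{l<i}(1+2^la_l)^j=o(r^{-j})$ points in total. The rest of $F$ is within distance $r$ of $[0,a_i]^j\times\{0\}$. Thus $F$ is covered by $o(r^{-j})$ balls of radius $r$, and $\M_{B_L}(S)=0=\Phi_S(B_L)$.

On the other hand, take the balls of radius $2^{-i-2}$ centered at the points of
\[
F_i\times\big(2^{-i}\mathbb Z^{n-m}\cap[0,1]^{n-m}\big),\qquad i\ge1.
\]
They are pairwise disjoint, and there are at least $2^{ik}/i$ of them at level $i$. Under \eqref{AFP}, each would have $\mu$-measure at least $c2^{-ik}$ with a fixed $c>0$. Since $\sum1/i=\infty$, no Radon measure satisfies \eqref{AFP}.
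\end{example}

\section{Dependence on the Choice of $Q$}\label{sec4}

\subsection{A Necessary Condition on $Q$}

Among sets of finite $\HH^d$-measure, the class in Corollary \ref{rectifiable} cannot be enlarged.

\begin{proposition}\label{necessary}
Let $Q$ be compact, and suppose that \eqref{formula} holds for every compact $k$-rectifiable $S$. Then $\psi_Q$ is continuous. If also $\HH^d(Q)<\infty$, then $Q$ is admissible.
\end{proposition}

\begin{proof}
Suppose that $\psi_Q$ is discontinuous at $T_0=\R^k\times\{0\}$. By upper semicontinuity, there are $\theta<\psi_Q(T_0)$ and linear maps $X_i\colon\R^k\to\R^d$ with $\|X_i\|\le4^{-i}$ whose graphs $T_i$ satisfy
\[
\sqrt{\det(I+X_i^\top X_i)}\;\psi_Q(T_i)\le\theta.
\]
We construct decreasing finite unions $A_i$ of disjoint congruent closed cubes, and maps $f_i\colon A_i\to\R^d$ that are affine with derivative $X_i$ on each cube. Start with $A_1=[0,1]^k$ and $f_1=X_1$.

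Let $K_i$ be the graph of $f_i$. By Lemma \ref{graph} and \eqref{decrease}, there are $r_i<1/i$ and a compact neighborhood $N_i$ of $K_i$ such that
\[
\omega_d\M_{r_i,Q}(N_i)<\theta\lambda^k(A_i)+1/i.
\]
Divide $A_i$ into cubes of a small side $s$, and shrink each about its center $z$ by the factor $1-2^{-i}$. This gives $A_{i+1}$. On the cube with center $z$, put
\[
f_{i+1}(u):=f_i(u)+(X_{i+1}-X_i)(u-z).
\]
Then $|f_{i+1}-f_i|\le\sqrt k\,4^{-i}s$. Inductively, we can take $s$ so small that $K_{i+1}\subseteq\inter N_l$ for all $l\le i$. Distinct new cubes are at least $2^{-i}s$ apart, whence $\Lip(f_{i+1}-f_i)\le2\sqrt k\,2^{-i}$.

The set $A=\bigcap A_i$ has positive measure. On $A$, the maps $f_i$ converge to a Lipschitz map $f$, and $\Lip(f-f_i)\to0$. Hence $f$ has derivative zero relative to $A$. Its graph $S$ lies in every $N_i$, and so
\[
\omega_d\M_Q(S)_*\le\theta\lambda^k(A)<\psi_Q(T_0)\lambda^k(A)=\omega_d\Phi_S(Q).
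\]
This contradiction proves continuity.

Let $\HH^d(Q)<\infty$. The Besicovitch--Federer theorem \cite[Theorem 3.3.13]{Fed} provides a countably $\HH^d$-rectifiable Borel set $R\subseteq Q$ with $\psi_{Q\setminus R}=0$ almost everywhere on $G$. By inner regularity, $\psi_R$ is a uniform limit of functions $\psi_{R'}$ with $R'\subseteq R$ compact, so it is upper semicontinuous. It agrees with the continuous function $\psi_Q\ge\psi_R$ on a dense set, and therefore everywhere. Since $R$ is admissible, so is $Q$.
\end{proof}

\subsection{Random Structuring Elements}

Let $\U$ be the family of finite, possibly empty, unions of closed balls of positive radii. Its members are admissible. For $U\in\U$ and compact $K$, the density argument in Lemma \ref{examples}(d) shows that
\begin{equation}\label{interior}
\psi_U=\psi_{\inter U},\qquad\lambda^n(K\oplus U)=\lambda^n(K\oplus\inter U).
\end{equation}
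We shall build members of $\U$ from Poisson processes of finite intensity. Recall that such a process avoids a set of intensity measure $t$ with probability $e^{-t}$.

The first lemma is a weak form of Falconer's theorem on prescribed projections \cite{Fal}. We include a direct proof.

\begin{lemma}\label{grain}
For every $T_0\in G$ and $\eta\in(0,1)$, there is $U\in\U$ such that
\[
\int_G\psi_U(T)\dd T=1\qquad\text{and}\qquad\int_{\{\dist(T,T_0)\ge\eta\}}\psi_U(T)\dd T<\eta.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closed convex hull of $\{\psi_U:U\in\U\}$ in $L^1(G)$. It contains the constant $1$. For $v=(v_1,\dots,v_d)\in(\R^n)^d$, let $\phi_v(T)$ be the $d$-volume of the parallelepiped $\Pi_v(T)$ spanned by the vectors $P_{T^\perp}v_i$. If the $v_i$ are linearly independent, then $\phi_v>0$ almost everywhere, and we claim that
\begin{equation}\label{operation}
\psi\in\mathcal K\quad\Longrightarrow\quad\widehat\psi:=\phi_v\big(1-e^{-\psi/\phi_v}\big)\in\mathcal K.
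\end{equation}

The map $\psi\mapsto\widehat\psi$ is $1$-Lipschitz on nonnegative functions. We may thus assume that $\psi=\sum_lc_l\psi_{U_l}$ is a finite convex combination. Take independent Poisson processes on $[0,1]^d$ with intensities $c_l\delta^{-d}$. For each point $t$ of the $l$-th process, place the set $\sum_it_iv_i+\delta U_l$. Let $Z_\delta\in\U$ be the union of these sets.

Fix $T$ with $\phi_v(T)>0$. For small $\delta$, a given interior point of $\Pi_v(T)$ lies in $P_{T^\perp}(Z_\delta)$ with probability $1-e^{-\psi(T)/\phi_v(T)}$, and a given exterior point with probability zero. So $\mathbb E\psi_{Z_\delta}\to\widehat\psi$ boundedly and almost everywhere. As $\mathcal K$ is closed and convex, it contains $\mathbb E\psi_{Z_\delta}$. This proves \eqref{operation}.

The inequalities $\frac1t+\frac12\le\frac1{1-e^{-t}}\le\frac1t+1$, valid for $t>0$, give
\[
\frac1\psi+\frac1{2\phi_v}\le\frac1{\widehat\psi}\le\frac1\psi+\frac1{\phi_v}.
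\]
Let $v^1,v^2,\dots$ be independent and uniformly distributed in the open set
\[
V:=\{v:|v_1|,\dots,|v_d|<2,\ \phi_v(T_0)>\eta/2\}.
\]
Starting from $\psi=1$, apply \eqref{operation} successively with $N\phi_{v^1},\dots,N\phi_{v^N}$, which are again of the form $\phi_v$. We get $\psi_N\in\mathcal K$ such that, almost everywhere,
\[
1+\frac{\Sigma_N}2\le\frac1{\psi_N}\le1+\Sigma_N,\qquad\text{where}\quad\Sigma_N:=\frac1N\sum_{i=1}^N\frac1{\phi_{v^i}}.
\]
On a fixed neighborhood of $T_0$, we have $\phi_v>\eta/4$ for all $v\in V$. Hence $\int_G\psi_N$ is bounded away from zero.

If $\dist(T,T_0)\ge\eta$, there is a unit vector $v_1\in T$ with $|P_{T_0^\perp}v_1|\ge\eta$. It can be completed to some $v\in V$ by orthonormal vectors of $T_0^\perp$. As a function of its first vector, $\phi_v(T)$ is the modulus of a linear form vanishing on $T$, whatever the other vectors are. Hence $\int_V\phi_v(T)^{-1}\dd v=\infty$. By the strong law of large numbers and Fubini's theorem, almost surely $\psi_N(T)\to0$ for almost all such $T$.

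Since $\psi_N\le1$, some $\psi\in\mathcal K$ therefore satisfies
\[
\int_{\{\dist(T,T_0)\ge\eta\}}\psi<\eta\int_G\psi.
\]
This strict linear inequality must also hold for some $\psi_U$. It remains to rescale $U$.
\end{proof}

Until the end of the proof of Theorem \ref{rigidity}, $S$ is a compact countably $\HH^k$-rectifiable set with $\M_B(S)=\HH^k(S)<\infty$. Let $\sigma$ be the image of $\HH^k|_S$ under $x\mapsto\T_xS$. On the space of affine $k$-planes, define the measure
\[
\Theta(E):=\int_G\HH^d\big(\{z\in T^\perp:z+T\in E\}\big)\dd\sigma(T).
\]
If $[Q]$ denotes the set of planes that meet $Q$, then $\Theta([Q])=\omega_d\Phi_S(Q)$.

\begin{definition}
Let $\Omega\subseteq\R^n$ be open and bounded. An \emph{opacity on $\Omega$} is a Borel function $\kappa\colon\R^n\times G\to[0,\infty)$ that vanishes outside $\Omega\times G$ and belongs to $L^1(\lambda^n\otimes\sigma)$. For a plane $\ell=z+T$ and a Borel subset $W$ of a dilate $r^{-1}S$, put
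\[
\sR\kappa(\ell):=\int_\ell\kappa(a,T)\dd\HH^k(a),\qquad
\sD_W\kappa(y):=\int_W\kappa(y-x,\T_xW)\dd\HH^k(x).
\]
\end{definition}

These are the total opacities along $\ell$ and along $y-W$. By Fubini's theorem, $\int\sR\kappa\dd\Theta=\|\kappa\|_{L^1}$ and
\begin{equation}\label{mass}
\int_{\R^n}\sD_W\kappa\dd\lambda^n=\int_W\int_{(\T_xW)^\perp}\sR\kappa(z+\T_xW)\dd\HH^d(z)\dd\HH^k(x)\le r^{-k}\|\kappa\|_{L^1}.
\end{equation}
In particular, $\sR$ and $\sD_W$ extend to bounded linear operators between the respective $L^1$ spaces.

\begin{lemma}\label{realize}
Let $\kappa$ be an opacity on $\Omega$ and let $\eps>0$. Let each of $W_1,\dots,W_N$ be a dilate of $S$ or of an elementary subset of $S$. Then there is a random set $Z\in\U$, with $Z\subseteq\Omega$, such that
\begin{gather*}
\int\big|\mathbb P(\ell\cap Z=\emptyset)-e^{-\sR\kappa(\ell)}\big|\dd\Theta(\ell)<\eps,\\
\int_{\R^n}\big|\mathbb P(y\notin W_l\oplus Z)-e^{-\sD_{W_l}\kappa(y)}\big|\dd y<\eps,\qquad l=1,\dots,N.
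\end{gather*}
\end{lemma}

\begin{proof}
By the $L^1$ bounds, we may assume that $\kappa$ is continuous with compact support in $\Omega\times G$. Fix $T_0\in G$, take $U$ from Lemma \ref{grain}, and put
\[
\widetilde\kappa(a,T):=\int_{O(n)}\kappa(a,gT_0)\,\psi_{gU}(T)\dd g.
\]
We have $\psi_{gU}(T)=\psi_U(g^{-1}T)$ and $\dist(gT_0,T)=\dist(T_0,g^{-1}T)$. Hence $\widetilde\kappa\to\kappa$ uniformly as $\eta\to0_+$. It is therefore enough to fix $U$ and obtain the estimates with $\widetilde\kappa$ in place of $\kappa$.

Take a Poisson process on $\R^n\times O(n)$ with intensity $\delta^{-d}\kappa(a,gT_0)\dd a\dd g$. Let $Z$ be the union of the sets $a+\delta gU$ over its points $(a,g)$. For small $\delta$, we have $Z\subseteq\Omega$. For $W=W_l$,
\begin{equation}\label{void}
-\log\mathbb P(y\notin W\oplus Z)=\int_{O(n)}\delta^{-d}\int_{W\oplus\delta gU}\kappa(y-x,gT_0)\dd x\dd g.
\end{equation}
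As $\delta\to0_+$, the measures $\delta^{-d}\lambda^n|_{W\oplus\delta gU}$ converge weakly to $\psi_{gU}(\T_xW)\,\HH^k|_W$. Indeed, their total masses converge by Theorem \ref{criterion} or Lemma \ref{graph}. The required lower bound on an open set $O$ follows from Proposition \ref{lower}, applied to compact subsets of $W\cap O$. The masses are bounded uniformly in $g$, since all the sets $gU$ lie in one ball. Thus \eqref{void} tends to $\sD_W\widetilde\kappa(y)$.

Similarly, for $\ell=z+T$,
\[
-\log\mathbb P(\ell\cap Z=\emptyset)=\int_{O(n)}\int_{P_{T^\perp}(gU)}\int_\ell\kappa(a-\delta u,gT_0)\dd\HH^k(a)\dd\HH^d(u)\dd g,
\]
which tends to $\sR\widetilde\kappa(\ell)$. The integrands in the statement are at most $1$ and vanish outside $[\Omega]$ and $W_l\oplus\Omega$, respectively. Dominated convergence finishes the proof.
\end{proof}

\subsection{Separating Planes from the Nonflat Part}

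We next construct opacities that are large along planes and small along most translates of a set without flat part. The idea is to move the opacity within each plane, by amounts that are independent for different planes. The following lemma isolates this step.

\begin{lemma}\label{branching}
Let $(Y,\nu)$ be a finite measure space and $I\subseteq\R^k$ an open ball. Let $p\colon Y\times\R^k\to\R^b$ be measurable, with
\[
\lambda^k\big(\{t:p(y,t)=c\}\big)=0\qquad\text{for all }y\in Y,\ c\in\R^b.
\]
For every $\eps>0$, there is a Borel function $\rho\colon\R^k\times\R^b\to[0,\infty)$ such that each $\rho(\cdot,c)$ is a probability density vanishing outside $I$, and
\[
\int_Y\min\Big\{1,\int_{\R^k}\rho\big(t,p(y,t)\big)\dd t\Big\}\dd\nu(y)<\eps.
\]
\end{lemma}

\begin{proof}
We may assume that $\nu(Y)=1$. Let $I$ have radius $3a$, and let $I'$ be the concentric ball of radius $a$. Equip $Y\times I'$ with the product of $\nu$ and normalized Lebesgue measure. The sequence
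\[
\pi_0=1,\qquad\pi_{i+1}=1-(1-\pi_i/2)^2=\pi_i-\pi_i^2/4
\]
decreases to zero. Fix $N$ with $\pi_N<\eps/2$.

We choose vectors $e_1,\dots,e_N\in\R^k$ with $|e_i|<2^{-i}a$, and successively finer partitions $\mathcal G_1,\dots,\mathcal G_N$ of $\R^b$ into dyadic cubes. For a word $w\in\{0,1\}^i$, write
\[
e_w:=\sum_{l\le i}w_le_l,\qquad p_w:=p(y,t+e_w).
\]
We require the following at stage $i$, for all $(y,t)\in Y\times I'$ outside a set of measure less than $\eps/2$:
\begin{itemize}
\item[$(*_i)$] for $w,\widetilde w\in\{0,1\}^i$ and $l\le i$, the points $p_w$ and $p_{\widetilde w}$ lie in the same cell of $\mathcal G_l$ if and only if the first $l$ letters of $w$ and $\widetilde w$ agree.
\end{itemize}

Start with $\mathcal G_0=\{\R^b\}$, and suppose that stage $i-1$ is complete. By the hypothesis and Fubini's theorem, almost every $e\in\R^k$ satisfies $p(y,t+e)\ne p(y,t)$ for almost all $(y,t)\in Y\times\R^k$. Choose $e_i$ with this property. Translations are continuous in $L^1_{\mathrm{loc}}$. Hence, if $e_i$ is short enough, then outside a set of arbitrarily small measure $p_{w0}$ and $p_{w1}$ share a cell of $\mathcal G_{i-1}$ for all $w\in\{0,1\}^{i-1}$. These two points are distinct almost everywhere. A sufficiently fine $\mathcal G_i$ therefore separates them outside another set of arbitrarily small measure. This gives $(*_i)$, with the total exceptional measure still below $\eps/2$.

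For each $i\le N$, assign a fair random bit to every cell of $\mathcal G_i$, all bits being independent. For $c\in\R^b$, let $\xi(c)\in\{0,1\}^N$ list the bits of the cells containing $c$. Consider the set
\[
H:=\big\{(y,t)\in Y\times I':\xi(p_w)=w\text{ for some }w\in\{0,1\}^N\big\}.
\]
Fix $(y,t)$ satisfying $(*_N)$. Each prefix $w_1\dots w_i$ determines the cell of $\mathcal G_i$ containing $p_w$, and distinct prefixes of length $i$ determine distinct cells. Call the prefix \emph{open} if the bit of its cell equals $w_i$. The nonempty prefixes are open independently, each with probability $1/2$. Moreover, $(y,t)\in H$ exactly when the binary tree has an open path from the root to level $N$. Conditioning on the first level shows that this has probability $\pi_N$.

The expected measure of $H$ is thus less than $\eps$. Fix bits for which $H$ has measure less than $\eps$. By Fubini's theorem and the Lebesgue differentiation theorem, there is $t_0\in I'$ with two properties. First, $\nu(\{y:(y,t_0)\in H\})<\eps$. Second, for almost every $y$ and all $w\in\{0,1\}^N$, the point $t_0+e_w$ is a Lebesgue point of the indicator function of $\{t:\xi(p(y,t))=w\}$.

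For $0<h<a$, let $\rho_h(\cdot,c)$ be the uniform density on $B(t_0+e_{\xi(c)},h)\subseteq I$. For almost every $y$,
\[
\lim_{h\to0_+}\int_{\R^k}\rho_h\big(t,p(y,t)\big)\dd t=\#\big\{w:\xi\big(p(y,t_0+e_w)\big)=w\big\},
\]
and this is zero unless $(y,t_0)\in H$. By dominated convergence, $\rho=\rho_h$ works for small $h$.
\end{proof}

\begin{lemma}\label{opacity}
Let $\Omega$ be open and bounded, $M\ge1$ and $r,\eps>0$. Put $W:=r^{-1}(S\setminus S^\flat)$. There is an opacity $\kappa$ on $\Omega$ such that
\[
\sR\kappa=M\chi_{[\Omega]}\qquad\text{and}\qquad\int_{\R^n}\min\{1,\sD_W\kappa\}\dd\lambda^n<\eps.
\]
\end{lemma}

\begin{proof}
Every plane in $[\Omega]$ has a neighborhood $E$ with the following property. In suitable orthonormal coordinates, there is an open ball $I\subseteq\R^k$ such that each $\ell\in E$ is the graph of an affine map $\R^k\to\R^d$ whose part over $I$ lies in $\Omega$. Hence $[\Omega]$ is a countable disjoint union of Borel sets $E$ with this property. Since $\min\{1,\cdot\}$ is subadditive, it suffices to find, for one such $E$, opacities with $\sR\kappa=\chi_E$ and arbitrarily small $\int\min\{1,\sD_W\kappa\}$. We can then sum over $E$ and multiply by $M$.

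Identify graphs of affine maps with points of $\R^b$, where $b=d(k+1)$. Let $J(T)$ be the Jacobian of the projection of $T$ to $\R^k$. Given probability densities $\rho(\cdot,\ell)$ on $I$, depending on $\ell$ in a Borel way, set
\[
\kappa(a,T):=J(T)\,\rho(a',a+T)\quad\text{if }a+T\in E,
\]
and $\kappa(a,T):=0$ otherwise. This is an opacity on $\Omega$ with $\sR\kappa=\chi_E$.

Points $x\in W$ with $J(\T_xW)=0$ do not contribute to $\sD_W\kappa$. By \eqref{mass}, a subset $W'\subseteq W$ contributes at most $\HH^k(W')\sup\psi_\Omega$ to its integral, regardless of $\rho$. By the inverse function theorem, we may therefore replace $W$ by a finite union of subsets
\[
W_l=\{x_l(u):u\in A_l\},\qquad x_l(u)=(u,f_l(u)),\qquad l=1,\dots,N,
\]
where $A_l\subseteq\R^k$ is compact and $f_l$ is of class $\mathcal C^1$ near $A_l$. Let $T_l(u)$ be the graph of $Df_l(u)$.

Let $Y$ be the product of $\{1,\dots,N\}$ and a ball containing $W\oplus\Omega$, with counting measure times $\lambda^n$. Fix a linear injection $\iota\colon\R^k\to\R^b$. For $(l,y)\in Y$ and $t\in\R^k$, write $u=y'-t$ and define
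\[
p\big((l,y),t\big):=\begin{cases}y-x_l(u)+T_l(u)&\text{if }u\in A_l,\\ \iota(t)&\text{otherwise.}\end{cases}
\]
If $u\in A_l$ and this value is a given plane $\ell$, then $x_l(u)\in y-\ell$. Since $W$ meets every plane in a null set, such $u$ form a null set. So $p$ satisfies the hypothesis of Lemma \ref{branching}. By the area formula,
\[
\sD_{W_l}\kappa(y)\le\int_{\R^k}\rho\big(t,p((l,y),t)\big)\dd t,\qquad(l,y)\in Y,
\]
and $\sD_{W_l}\kappa$ vanishes outside the chosen ball. Taking $\rho$ from Lemma \ref{branching} completes the proof.
\end{proof}

We now obtain two ways of thinning a structuring element. The first almost preserves its projections while reducing the volume of the Minkowski sum at one scale. The second does the opposite.

\begin{lemma}\label{thinA}
Let $U\in\U$ and $\eps>0$. For every sufficiently small $r>0$, there is $Z\in\U$, with $Z\subseteq U$, such that
\[
\Phi_S(Z)>\Phi_S(U)-\eps\qquad\text{and}\qquad\M_{r,Z}(S)<\Phi_{S^\flat}(U)+\eps.
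\]
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $e^{-M}\Phi_S(U)<\eps/8$. Then choose an elementary $F\subseteq S^\flat$ with $M\Phi_{S^\flat\setminus F}(U)<\eps/8$. By Lemma \ref{graph}, all small $r$ satisfy
\begin{equation}\label{flatpiece}
\M_{r,U}(F)<\Phi_{S^\flat}(U)+\eps/2.
\end{equation}
Fix such an $r$. Put $\Omega:=\inter U$, $W:=r^{-1}(S\setminus S^\flat)$ and $W':=r^{-1}(S^\flat\setminus F)$. Lemma \ref{opacity} gives an opacity with $\sR\kappa=M\chi_{[\Omega]}$ and
\[
\frac{r^k}{\omega_d}\int\min\{1,\sD_W\kappa\}\dd\lambda^n<\frac\eps8.
\]
By \eqref{mass} and \eqref{interior},
\[
\frac{r^k}{\omega_d}\int\sD_{W'}\kappa\dd\lambda^n=M\Phi_{S^\flat\setminus F}(U)<\frac\eps8.
\]
Outside $r^{-1}F\oplus U$, the function $\sD_{r^{-1}F}\kappa$ vanishes, and hence
\[
1-\exp(-\sD_{r^{-1}S}\kappa)\le\min\{1,\sD_W\kappa\}+\sD_{W'}\kappa.
\]
Lemma \ref{realize}, applied to $r^{-1}S$, now gives a random $Z\subseteq\Omega$ for which
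\[
\big(\Phi_S(U)-\Phi_S(Z)\big)+\frac{\lambda^n\big((S\oplus rZ)\setminus(F\oplus rU)\big)}{\omega_dr^d}
\]
has expectation less than $\eps/2$. Both summands are nonnegative, so both are less than $\eps/2$ for some realization. Combine this with \eqref{flatpiece}.
\end{proof}

\begin{lemma}\label{thinB}
Let $U\in\U$ and $\eps,s_1,\dots,s_N>0$. Let $W_1,\dots,W_N\subseteq S\setminus S^\flat$ be elementary sets such that $W_l$ is the support of $\HH^k|_{W_l}$. Then there is $Z\in\U$, with $Z\subseteq U$, such that
\[
\Phi_S(Z)<\eps\qquad\text{and}\qquad\M_{s_l,Z}(W_l)>\M_{s_l,U}(W_l)-\eps,\quad l=1,\dots,N.
\]
\end{lemma}

\begin{proof}
Put $\Omega:=\inter U$ and $V_l:=s_l^{-1}W_l$. Metrize the space of affine $k$-planes and partition it into countably many Borel cells of diameter less than $\delta$. Retain each cell independently with probability $\eta$, and let $E$ be the union of the retained cells. Set
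\[
\kappa(a,T):=\chi_\Omega(a)\,\chi_E(a+T).
\]
The expected value of $\Theta(\{\sR\kappa>0\})$ is $\eta\,\Theta([\Omega])$.

Let $y\in V_l\oplus\Omega$. By the assumption on the supports, the measure $\HH^k|_{V_l\cap(y-\Omega)}$ is nonzero. Its image under $x\mapsto y-x+\T_xV_l$ has no atoms, because the preimage of a plane $\ell$ lies in $y-\ell$. So the number of cells charged by this image tends to infinity as $\delta\to0_+$. It follows that $\mathbb P(\sD_{V_l}\kappa(y)=0)\to0$.

Choose in turn a small $\eta$, a small $\delta$, a suitable realization of $E$, and a large $M$. In this way
\[
\int\big(1-e^{-M\sR\kappa}\big)\dd\Theta+\sum_l\int_{V_l\oplus\Omega}e^{-M\sD_{V_l}\kappa}\dd\lambda^n
\]
becomes arbitrarily small. By Lemma \ref{realize} for $M\kappa$, so does
\[
\omega_d\Phi_S(Z)+\sum_l\lambda^n\big((V_l\oplus\Omega)\setminus(V_l\oplus Z)\big)
\]
for some $Z\in\U$ contained in $\Omega$. The claim follows by rescaling and \eqref{interior}.
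\end{proof}

\subsection{Arbitrary Compact Structuring Elements}

\begin{theorem}\label{rigidity}
Let $S\subseteq\R^n$ be a compact countably $\HH^k$-rectifiable set with $\M_B(S)=\HH^k(S)<\infty$, for instance a compact $k$-rectifiable set. Then every compact $Q\subseteq\R^n$ satisfies
\begin{equation}\label{bounds}
\Phi_{S^\flat}(Q)\le\M_Q(S)_*\le\M_Q(S)^*\le\Phi_S(Q).
\end{equation}
For every $\eps>0$, there is a compact $Q\subseteq B$ such that
\[
\M_Q(S)_*=\Phi_{S^\flat}(Q)\qquad\text{and}\qquad\M_Q(S)^*=\Phi_S(Q)\ge\HH^k(S)-\eps.
\]
Consequently,
\begin{equation}\label{gap}
\sup_{Q\subseteq B\text{ compact}}\big(\M_Q(S)^*-\M_Q(S)_*\big)=\HH^k(S\setminus S^\flat).
\end{equation}
In particular, $\M_Q(S)$ exists for every compact $Q$ if and only if $\HH^k(S\setminus S^\flat)=0$.
\end{theorem}

\begin{proof}
The bounds \eqref{bounds} follow from Proposition \ref{lower} and Theorem \ref{criterion}.

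Choose finite disjoint unions $F_i\subseteq S^\flat$ of compact subsets of planes, and elementary sets $W_i\subseteq S\setminus S^\flat$, such that $\HH^k\big(S\setminus(F_i\cup W_i)\big)\to0$. After discarding a null set, we may assume that $W_i$ is the support of $\HH^k|_{W_i}$. We construct sets $B=U_1\supseteq U_2\supseteq\cdots$ in $\U$ and numbers $r_i,s_i\in(0,1/i)$ such that
\begin{align}
\M_{s_l,U_i}(W_l)&>\Phi_{W_l}(U_l)-1/l\qquad\text{for }l\le i,\label{c1}\\
\Phi_S(U_{i+1})&>\Phi_S(U_i)-2^{-i}\eps,\label{c2}\\
\M_{r_i,U_{i+1}}(S)&<\Phi_{S^\flat}(U_i)+2/i.\label{c3}
\end{align}

Suppose that $U_i$ has been constructed and satisfies \eqref{c1} for $l<i$. By Lemma \ref{graph}, \eqref{c1} also holds for $l=i$ if $s_i$ is small. We take $s_i$ so small that, in addition, the closed $s_i$-neighborhoods of $W_i$ and of the pieces of $F_i$ are pairwise disjoint.

Lemma \ref{thinB} provides $Z'\subseteq U_i$ with $\Phi_S(Z')<1/i$ for which the finitely many strict inequalities \eqref{c1} remain true with $Z'$ in place of $U_i$. By \eqref{bounds}, we have $\M_{r,Z'}(S)<1/i$ for all small $r$. Lemma \ref{thinA} provides such an $r=r_i<1/i$ and a set $Z''\subseteq U_i$ with
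\[
\Phi_S(Z'')>\Phi_S(U_i)-2^{-i}\eps,\qquad\M_{r_i,Z''}(S)<\Phi_{S^\flat}(U_i)+1/i.
\]
Then $U_{i+1}:=Z'\cup Z''$ satisfies \eqref{c2} and \eqref{c3}, and it inherits the inequalities \eqref{c1} for $l\le i$ from $Z'$. This completes the induction.

Let $Q:=\bigcap_iU_i$. By \eqref{decrease} and \eqref{c2}, we have $\Phi_S(Q)\ge\Phi_S(B)-\eps=\HH^k(S)-\eps$. By \eqref{decrease} and \eqref{c3},
\[
\M_Q(S)_*\le\lim_{i\to\infty}\Phi_{S^\flat}(U_i)=\Phi_{S^\flat}(Q).
\]
Letting $i\to\infty$ in \eqref{c1} and using \eqref{decrease} gives $\M_{s_l,Q}(W_l)\ge\Phi_{W_l}(Q)-1/l$. By the choice of $s_l$ and Lemma \ref{flat},
\[
\M_{s_l,Q}(S)\ge\Phi_{F_l}(Q)+\Phi_{W_l}(Q)-1/l\longrightarrow\Phi_S(Q).
\]
Thus both outer inequalities in \eqref{bounds} are equalities for this $Q$.

Finally, $\Phi_A(Q)\le\HH^k(A)$ whenever $Q\subseteq B$ and $A\subseteq S$ is measurable. So \eqref{bounds} shows that the supremum in \eqref{gap} is at most $\HH^k(S\setminus S^\flat)$. For the set just constructed, the difference is at least $\HH^k(S)-\eps-\HH^k(S^\flat)$. This proves \eqref{gap}. The last assertion follows from \eqref{bounds} and \eqref{gap}.
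\end{proof}

Theorems \ref{criterion} and \ref{rigidity} together describe the sets for which no assumption on the structuring element is needed.

\begin{corollary}
Let $S$ be a compact countably $\HH^k$-rectifiable set with $\HH^k(S)<\infty$. Then \eqref{formula} holds for every compact $Q\subseteq\R^n$ if and only if both of the following conditions are met:
\begin{enumerate}[\upshape(a)]
\item $S$ satisfies \eqref{density} with $L=\R^n$ and some $\gamma>0$;
\item countably many affine $k$-planes cover $\HH^k$-almost all of $S$.
\end{enumerate}
\end{corollary}

\begin{rem}
One can also fix $Q$ and ask whether \eqref{formula} holds for all compact $k$-rectifiable sets $S$. By Corollary \ref{rectifiable} and Proposition \ref{necessary}, admissibility of $Q$ is sufficient, and it is necessary when $\HH^d(Q)<\infty$. We have not characterized the sets of infinite $\HH^d$-measure with this property.
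\end{rem}

\end{document}
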